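\documentclass[aps,pre,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{When Does Local Stress Enhancement Induce Stability in Fracture Processes? An Exact Shielding Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that shielding lets a fiber bundle with local load sharing reach its maximum load at a higher damage than one with equal load sharing. We give a rigorous theory of this effect for large bundles that fail late, on the triangular lattice and on hypercubic lattices in two or more dimensions. If the equal load sharing bundle fails with a small fraction $\epsilon$ of its fibers intact, local load sharing lowers the strength by the relative amount $\epsilon^z$, where $z$ is the coordination number. We also obtain the leading shift of the critical damage. It is positive for some threshold distributions, which proves that the effect exists. It is negative for others, which disproves the conjecture that sufficiently late failure always gives an increase. Finally, we prove that the strength stays bounded away from zero for every continuous threshold distribution, and that the gain in critical damage can approach the whole bundle at a vanishing cost in strength.
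\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A broken fiber overloads its neighbors, so damage tends to spread from where it already is. Random variations in strength work against this, because a growing crack stalls where it meets strong material. The fiber bundle model separates the two mechanisms. With equal load sharing (ELS) only the disorder is present \cite{p26,d45}, while local load sharing (LLS) adds the stress enhancement \cite{hp78}. One might guess that this addition can only bring failure forward.

Kjellstadli, Bering, Pradhan and Hansen \cite{kbph19} found otherwise. In their simulations with uniform thresholds on the square lattice, the critical damage of LLS was about $5\%$ above the ELS value, and the strength about $7\%$ below it. They attributed the gain to strong fibers shielding weak ones, and distinguished it from an averaging artifact identified earlier \cite{kbhph19}. They conjectured that the critical damage increases for every threshold distribution for which failure is sufficiently late. Related numerical work has examined localization and the role of dimension \cite{skh15,srh20}. In particular, Ref.~\cite{skh15} observed that at high damage nearly all survivors border one hole and share the load equally, which is the starting point of our expansion. We know of no earlier proof of the gain in the limit of infinitely many fibers.

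Let $\sigma_E$ and $d_E=1-\epsilon$ be the strength and critical damage for ELS, and let $\sigma_c$ and $d_c$ be those for LLS. Let $a$ be the fraction of fibers with thresholds above $\sigma_E$, and let $\gamma$ be the curvature of the ELS maximum when stress is plotted against elongation on logarithmic axes. Our main result is that, for regular threshold distributions with $a/\gamma$ small,
\begin{align}
\frac{\sigma_c}{\sigma_E}&=1-\epsilon^z\left[1+O(a)\right],\label{law1}\\
d_c-d_E&=\epsilon^z\left[\left(1+\frac z\gamma\right)\epsilon-a+O\!\left(\frac{a\epsilon}{\gamma}\right)\right].\label{law2}
\end{align}
\textit{The sign of the effect is therefore set by the shape of the distribution, and both signs occur for arbitrarily late failure.}

Section \ref{fbm} specifies the model. Section \ref{cages} describes the structures responsible for shielding. In Section \ref{survival} we control the early part of the fracture process and prove that the strength does not vanish. Equations (\ref{law1}) and (\ref{law2}) are proved in Section \ref{effects} and applied in Section \ref{when}. Section \ref{discussion} discusses their scope.

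\section{The Fiber Bundle Model}
\label{fbm}

We place $N=L^D$ fibers with unit spring constant on a periodic lattice. The lattice is either hypercubic, with $D\ge2$ and $z=2D$, or triangular, with $D=2$ and $z=6$. This includes the four lattices compared in Ref.~\cite{kbph19}. The thresholds $t_i>0$ are independent, with a continuous cumulative distribution $P$, and we write $S=1-P$.

All statements about the bundle hold with probability tending to one as $N\to\infty$ at fixed $P$. Terms written $o(1)$ tend to zero in probability in this limit. The constants $C$, and those implied by $O(\cdot)$, depend only on the lattice unless stated otherwise.

\subsection{Equal Load Sharing}

At elongation $x$, an infinite ELS bundle has damage $P(x)$ and carries the force $xS(x)$ per fiber \cite{d45}. When this function has a unique maximum, at $x_E$, we set
\begin{equation}
\epsilon=S(x_E),\qquad \sigma_E=x_E\epsilon,\qquad d_E=1-\epsilon .
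\end{equation}
By definition, $S(x)\le\sigma_E/x$ for all $x$.

\subsection{Local Load Sharing}

We use the history independent rule of Refs.~\cite{skh15,kbph19}. A \textit{hole} $H$ is a nearest neighbor cluster of $h$ broken fibers, and its \textit{perimeter} consists of the $p$ intact fibers next to it. Its ratio $r_H=h/p$ satisfies $1/z\le r_H\le h$. Under an applied force $\sigma$ per fiber, an intact fiber carries $\sigma(1+\sum_H r_H)$, where the sum runs over the holes it borders.

Loading is quasistatic, so fibers break one at a time. At \textit{time} $k$ there are $k$ broken fibers, and $\sigma_k$ is the largest number such that
\begin{equation}
t_i\ge\sigma_k\Big(1+\sum_H r_H\Big)\quad\text{for every intact fiber }i.
\label{stable}
\end{equation}
The fiber that gives equality breaks at time $k$. The strength is $\sigma_c=\max_k\sigma_k$. It is attained at a time $k_c$, and the critical damage is $d_c=k_c/N$. Ties have probability zero.

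\section{Defining Cages}
\label{cages}

Consider one fiber whose $z$ neighbors are all strong. Suppose that a large hole surrounds this group and loads its perimeter with a force $x$. The central fiber does not touch the hole, so it carries only $\sigma$, and it may survive with a threshold far below $x$. This is shielding in its simplest form. If the central fiber does break, its neighbors carry $x+\sigma/z$, and one of them may fail although it could have borne $x$. We will show that these two events give the leading difference between LLS and ELS.

Fix a level $x_0$ with $\epsilon_0=S(x_0)>0$. Label a fiber \textit{hard} if $t_i\ge x_0$ and \textit{soft} otherwise. Two hypercubic sites are $*$-neighbors if no coordinate differs by more than one. On the triangular lattice, $*$-neighbors are simply neighbors. The \textit{filling} $\bar A$ of a finite $*$-connected set $A$ consists of $A$ and all sites that $A$ cuts off from infinity for nearest neighbor paths.

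We use the following theorem, due to Kesten \cite{k86} for hypercubic lattices. Tim\'ar's generalization \cite{t13} also covers the triangular lattice. \textit{The set $\partial A$ of sites outside $\bar A$ that are $*$-neighbors of $A$ is connected by nearest neighbor steps.}

Let $G$ be the set of sites that lie in no filling of a hard $*$-cluster. A site is \textit{interior} if it is neither in $G$ nor next to $G$. Link two interior sites if their lattice distance is at most two. A \textit{zone} is a linked component of interior sites together with all their neighbors, and $m$ denotes its number of interior sites. Different zones are disjoint.

A zone with $m=1$ is a \textit{cage}. It consists of a \textit{center} and $z$ hard \textit{walls}. Fibers that belong neither to $G$ nor to a zone are \textit{ordinary}. They are hard and lie next to $G$.

\begin{lemma}\label{geometry}
If $\epsilon_0$ is below a constant depending on the lattice, then $G$ is a nearest neighbor cluster of soft sites. For a given site of the infinite lattice, and any $b,M>0$,
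\begin{align}
\mathrm{Prob}(\text{not in }G)&\le C\epsilon_0, &
\mathrm{Prob}(\text{interior})&\le C\epsilon_0^z,\label{geo1}\\
\big\langle m^b\,\mathbf 1[\text{interior},\,m\ge2]\big\rangle&\le C_b\,\epsilon_0^{z+2}, &
\mathrm{Prob}(\text{interior},\,m>M)&\le Ce^{-M^{1/D}}.\label{geo2}
\end{align}
\end{lemma}

\begin{proof}
We use the standard Peierls count \cite{g99}. At most $C_1^s$ $*$-connected sets of $s$ sites have a given site in their bounding box. The site therefore lies in the filling of a hard $*$-cluster of size $s$ with probability at most $(C_1\epsilon_0)^s$. We take $C_1\epsilon_0\le1/e$. Then all hard $*$-clusters are finite, and each site lies in finitely many fillings. On the periodic lattice, the same count shows that no hard $*$-cluster has more than $2\ln N$ sites, so each can be treated as a subset of the infinite lattice.

Join two sites of $G$ by any path. If it meets a hard $*$-cluster $A$, the sites just before its first visit and just after its last visit belong to $\partial A$. Replace the portion between them by a path in $\partial A$, which is entirely soft. Repeating this gives a soft path. A soft path that starts in $G$ cannot enter a filling, so $G$ is a soft cluster.

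Next let $\bar A$ be a filling that is maximal under inclusion. Any neighbor $w$ of $\bar A$ outside $\bar A$ is next to $A$ and is soft. If another hard $*$-cluster enclosed $w$, it would also enclose $A$, contradicting maximality. Hence $w\in G$. A zone is connected and avoids $G$, so it lies inside one maximal filling $\bar A$, and $m\le|A|^D$.

Follow a straight lattice ray from an interior site until it first leaves $\bar A$. The last site before it leaves belongs to $A$ and is next to $G$, so it is not the starting point. The $z$ rays from one site thus give $|A|\ge z$.

If $m\ge2$, there are interior sites $u$ and $v$ within distance two. They have $z+2$ rays that are disjoint apart from their starting points:
\begin{itemize}
\item If $v-u$ is $e$ or $2e$ for a lattice direction $e$, take the $z-1$ rays from $u$ that avoid $v$. Add the rays from $v$ along $e$ and along two other directions closest to $e$.
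\item Otherwise $v-u=e+e'$ for two adjacent directions $e,e'$. Take all $z$ rays from $u$, and the rays from $v$ along $e$ and $e'$.
\end{itemize}
Thus $|A|\ge z+2$. Summing $(C_1\epsilon_0)^s$ over $s\ge1$, $s\ge z$, $s\ge z+2$ (with weight $s^{Db}$) and $s>M^{1/D}$ gives the four bounds.
\end{proof}

These probabilities also give the densities in a single large sample. If we ignore hard $*$-clusters with more than $R$ sites, the status and zone of a site depend only on thresholds within distance $CR$. They are altered with probability at most $Ce^{-R}$. A sum of bounded local functions has variance of order $N$. Letting $N\to\infty$ and then $R\to\infty$ shows that each density used below converges to the corresponding probability.

Some of these densities involve thresholds lying in given intervals. Each is a finite combination of densities that are monotone in the endpoints and have continuous limits. Bracketing with a finite grid makes the convergence uniform on bounded sets of endpoints, so the endpoints may depend on the sample.

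\section{Survival of Strong Fibers}
\label{survival}

Call a time \textit{late} if all of $G$ is broken, and \textit{early} otherwise. At a late time $k$, the \textit{giant hole} is the one containing $G$. Let $p_k$ be its perimeter size and $n_k=h+p_k$. Define
\begin{equation}
x_k=\sigma_k\frac{n_k}{p_k},\qquad X_k=\max\{x_j:\ j\le k,\ j\text{ late}\}.
\label{xk}
\end{equation}
Every fiber on the perimeter of the giant hole carries at least $x_k$. All other holes consist of interior sites, so an intact ordinary fiber carries exactly $x_k$.

We will repeatedly use a consequence of the connectedness of $G$: \textit{at any time, a hole with no soft fiber on its perimeter either contains $G$ or consists of interior sites.}

\begin{lemma}\label{early}
Suppose a fiber with threshold $t\ge zx_0$ breaks at an early time $j$, with $\sigma_j<t$. Then it belongs to a zone with $m\ge(t/\sigma_j-1)/z$.
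\end{lemma}

\begin{proof}
Since $t>\sigma_j$, the fiber borders a hole. Let $H$ be the bordering hole with the largest ratio $r$, so that $t\le\sigma_j(1+zr)$. By (\ref{stable}), every perimeter fiber of $H$ has threshold at least $\sigma_j(1+r)\ge t/z\ge x_0$. As $j$ is early, $H$ consists of interior sites. Their zone contains the breaking fiber and has $m\ge h\ge r\ge(t/\sigma_j-1)/z$.
\end{proof}

\begin{lemma}\label{record}
Let $x\ge zx_0$, and suppose $\sigma_c<x$. Let $j$ be the time at which the weakest ordinary fiber with threshold above $x$ breaks. Then $j$ is late, $x_j=X_j$ equals that threshold, and
\begin{equation}
\sigma_j\ge x\left[S(x)-C\epsilon_0^z\right].
\label{lower}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{geo1}), at least $N[S(x)-C\epsilon_0^z]$ ordinary fibers have thresholds above $x$. By Lemma \ref{early}, none of them breaks early. At late times they all carry the same load, so the weakest breaks first. It does so when $x_j$ reaches its threshold, which no previous late value can have exceeded. They all belong to the perimeter at that time, and $\sigma_j=x_jp_j/n_j\ge xp_j/N$.
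\end{proof}

Take $x=x_E$ and $x_0=x_E/(2z)$, so that $\epsilon_0\le2z\epsilon$. Whether or not $\sigma_c<x_E$, we obtain
\begin{equation}
\sigma_c\ge\left(1-C\epsilon^{z-1}\right)\sigma_E .
\label{general}
\end{equation}
This bound needs no smoothness of $P$. It is informative only for late failure, but a different count covers all distributions.

\begin{theorem}\label{positive}
For every continuous threshold distribution there is a constant $\sigma_*>0$, independent of $N$, such that $\sigma_c\ge\sigma_*$.
\end{theorem}

\begin{proof}
Choose $x_0$ with $\epsilon_0$ so small that, by Lemma \ref{geometry}, at least $\epsilon_0N/3$ hard fibers are next to $G$. Choose $M$ so that zones with $m>M$ contain at most $\epsilon_0N/12$ fibers. Choose $\sigma_0>0$ with $\sigma_0\le x_0/(M+2)$ and $P(\sigma_0)<\epsilon_0/12$.

Suppose $\sigma_c<\sigma_0$. Let $k$ be the first late time with $x_k\ge x_0$, or $k=N$ if there is none. A hard fiber that breaks at a time $j<k$ must border a hole, and there are two cases.

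If it borders several holes, the number of holes decreases. That number increases only when a fiber with no broken neighbor fails, which requires a threshold below $\sigma_0$. This case therefore occurs at most $\epsilon_0N/12$ times.

If it borders exactly one hole $H$, then $\sigma_j(1+r_H)\ge x_0$, so $H$ has no soft perimeter fiber. Since $j<k$, the hole does not contain $G$, and so it consists of interior sites. Its size is at least $r_H\ge x_0/\sigma_0-1>M$. This case also occurs at most $\epsilon_0N/12$ times.

At least $\epsilon_0N/6$ hard fibers next to $G$ are therefore intact at time $k$. Hence $k<N$ and $\sigma_k\ge x_0\epsilon_0/6$. We may take $\sigma_*=\min(\sigma_0,x_0\epsilon_0/6)$.
\end{proof}

For uniform thresholds, the strength of the one-dimensional model tends to zero \cite{khh97}. Theorem \ref{positive} shows that the nonzero value found on the square lattice in Ref.~\cite{kbph19} does not conceal a slow decay to zero.

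\section{Effects of Shielding}
\label{effects}

Write $x=x_Ee^\ell$, let primes denote derivatives with respect to $\ell$, and define
\begin{equation}
\nu=-\frac{d\ln S}{d\ln x},\qquad \gamma=\nu'(0),\qquad a=S(\sigma_E).
\end{equation}
At the ELS maximum, $\nu(0)=1$. Fix $\Lambda\ge2$ and put $\delta=1/(2\Lambda)$. We call $P$ \textit{regular} if it has the following two properties.
\begin{enumerate}
\item On the set where $x\ge\sigma_E/2$ and $S(x)>0$, the function $S$ is continuously differentiable and $\nu$ is nondecreasing.
\item We have $0<\gamma\le\Lambda$. For $|\ell|\le\delta$, $S$ is positive and $\nu$ is twice continuously differentiable, with $|\nu''|\le\Lambda\gamma$.
\end{enumerate}
In this section the constants may depend on $\Lambda$ as well as on the lattice.

\begin{theorem}\label{main}
There is a constant $c>0$ such that equations (\ref{law1}) and (\ref{law2}) hold for every regular distribution with $a\le c\gamma$.
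\end{theorem}

The proof occupies the rest of this section. Note first that $\epsilon\le a\le c\gamma\le c\Lambda$, so $\epsilon$ and $a$ are small. For $|\ell|\le\delta$ we have $\gamma/2\le\nu'\le3\gamma/2$ and $\nu\le2$, and $S/\epsilon$ lies between positive constants. The function
\begin{equation}
g(\ell)=\ln\frac{xS(x)}{\sigma_E},\qquad g'=1-\nu,
\end{equation}
is concave for $x\ge\sigma_E/2$. It lies between $-3\gamma\ell^2/4$ and $-\gamma\ell^2/4$ for $|\ell|\le\delta$.

We take $x_0=x_E/(2z)$, so that $\epsilon\le\epsilon_0\le2z\epsilon$. Given the hard and soft labels, the thresholds are independent. The unconditioned density of $\ln t_i$ is $\nu S$, and $S\le\epsilon_0$ above $x_0$. It follows that
\begin{equation}
\text{the conditional density of }\ln t_i\text{ is at most }4\quad\text{for }\ \sigma_E/2\le t_i\le e^\delta x_E .
\label{density}
\end{equation}

\subsection{Locating the Maximum}

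By (\ref{general}), every fiber with threshold below $\sigma_E/2$ is broken at time $k_c$. Since $\nu\le1$ below $x_E$, we have $S(\sigma_E/2)\le2a$. Lemma \ref{geometry}, applied at the level $\sigma_E/2$, gives a hole with $h\ge(1-Ca)N$.

Put $x=\sigma_c(h+p)/p$ for this hole. All its perimeter fibers have thresholds of at least $x$, so
\begin{equation}
\sigma_c=\frac{xp}{h+p}\le\frac{xS(x)+o(1)}{1-Ca}.
\end{equation}
The error is uniform in $x$ because the thresholds have a finite mean, which follows from $\nu(\delta)>1$ and the monotonicity of $\nu$. Together with (\ref{general}), this gives
\begin{equation}
\sigma_c=\sigma_E\left[1+O(a)\right],\qquad g(\ell)\ge-Ca .
\label{rough}
\end{equation}
Since $a\le c\gamma$, concavity forces $|\ell|\le\delta/4$. The hole thus has no soft perimeter fiber. It meets $G$, because both sets cover more than half the lattice, and so it contains $G$. Hence $k_c$ is late and $x=x_{k_c}$.

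Every intact fiber next to $G$ has threshold at least $X_{k_c}$. Consequently $p_{k_c}/N\le S(X_{k_c})+C\epsilon^z$, while $n_{k_c}/N\ge1-C\epsilon^z$. If $X_{k_c}>e^{\delta/2}x_E$, then $S(X_{k_c})\le e^{-\delta/2}\epsilon$. This would give $\sigma_c\le e^{-\delta/4}(1+C\epsilon^{z-1})\sigma_E$, contradicting (\ref{rough}).

Call a late time $k$ \textit{admissible} if $\sigma_k\ge\sigma_E/2$ and both $x_k$ and $X_k$ lie in $[e^{-\delta/2}x_E,e^{\delta/2}x_E]$. We have shown that $k_c$ is admissible. For an admissible time, define
\begin{equation}
\ell_k=\ln\frac{X_k}{x_E},\qquad y_k=\ln\frac{X_k}{x_k}+\ln\frac{\sigma_c}{\sigma_k}\ge0 .
\end{equation}
The \textit{lag} $y_k$ measures how far the current loads are below their upper bounds.

\subsection{Counting the Survivors}

Fix an admissible time $k$, and write $x=X_k$. We compare the bundle with a \textit{baseline} in which fibers with thresholds below $x$ belong to the giant hole and all others belong to its perimeter. The single fiber with threshold exactly $x$ is negligible.

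We have $x>x_E/2=zx_0$ and $\sigma_c\le2\epsilon x_E$. By Lemma \ref{early}, no ordinary fiber or cage fiber with threshold above $x$ breaks early. Applying (\ref{stable}) at the time when $x_j=X_k$ shows that all fibers next to $G$ with thresholds below $x$ are broken. Thus $G$ and the ordinary fibers agree with the baseline.

Consider a cage at a late time $j$. While all walls are intact, an intact center carries $\sigma_j$. The walls then all carry $x_j$ if the center is intact, and $x_j+\sigma_j/z$ if it is broken. Once any wall is broken, every intact fiber of the cage borders the giant hole alone and carries $x_j$. Only the weakest wall can therefore break under a load exceeding $x_j$.

Let $t$ be the threshold of the center and $w$ that of the weakest wall. There are four main cases.
\begin{enumerate}
\item If $w<x$, a wall is already broken at the time when $x_j=X_k$. The cage agrees with the baseline.
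\item If $w>x$ and $t>\sigma_c$, the whole cage is intact. The center lies outside the giant hole and its perimeter.
\item If $w>x+\sigma_c/z$ and $t<\sigma_k$, the center is a separate hole and all walls are intact.
\item If $x<w<x_k+\sigma_k/z$ and $t<\sigma_k$, then (\ref{stable}) shows that the center and a wall are broken. The other walls are intact. The cage has one survivor fewer than the baseline.
\end{enumerate}
Any other cage has $t\in[\sigma_k,\sigma_c]$ or $w\in[x_k+\sigma_k/z,\,x+\sigma_c/z]$. Both intervals have logarithmic length at most $y_k$. By (\ref{density}), the density of such cages is at most $C\epsilon^zy_k+o(1)$.

Let $\lambda$ be the probability that a site is the center of a cage, given that its $z$ neighbors are hard. Such a site is always interior, so (\ref{geo2}) gives $\lambda=1-O(\epsilon^2)$. Being a center does not depend on the site's own threshold, and it depends on the walls only through their labels. Define
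\begin{equation}
V(\ell)=\lambda S(x)^z,\qquad W(\ell)=\lambda P(\sigma_c)\left[S(x)^z-S(x+\sigma_c/z)^z\right].
\end{equation}
Up to the error from the lag, cases 2, 3 and 4 have densities $VS(\sigma_c)$, $VP(\sigma_c)-W$ and $W$.

In case 2, the baseline wrongly counts the center as a perimeter fiber if $t>x$, and as broken if $t<x$. With $S=S(x)$, we therefore obtain
\begin{align}
p_k/N&=S-SV-W+\xi^p_k+O(\epsilon^zy_k)+o(1),\label{countp}\\
n_k/N&=1-V+W+\xi^n_k+O(\epsilon^zy_k)+o(1),\label{countn}\\
1-k/N&=S+V\left[S(\sigma_c)-S\right]-W+\xi^d_k+O(\epsilon^zy_k)+o(1).\label{countd}
\end{align}
The terms $\xi_k$ are the deviations from the baseline in zones with $m\ge2$. By (\ref{geo2}), each is $O(\epsilon^{z+2})$.

Without $W$ and $\xi$, these equations would give $p_k/n_k=S$, which is the known perimeter relation for large percolation clusters \cite{s79,ccn85}. The loss of strength comes from the broken walls counted by $W$.

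\subsection{Comparing Two Times}

A bound on the size of $\xi_k$ is not enough to locate a flat maximum. We also need to know that $\xi_k$ varies slowly, whatever the history of each zone.

\begin{lemma}\label{slow}
For admissible times $j<k$, each of the three terms $\xi$ satisfies
\begin{equation}
|\xi_k-\xi_j|\le C\epsilon^{z+2}\left(\ell_k-\ell_j+y_j\right)+C\epsilon^{4z}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{geo2}), zones with $m>\epsilon^{-1/2}$ contribute at most $C\epsilon^{4z}$. Consider a zone with $2\le m\le\epsilon^{-1/2}$.

At a late time $i$, a fiber of the zone carries $x_i+\rho\sigma_i$ if it borders the giant hole, and $(1+\rho)\sigma_i$ otherwise. Here $\rho$ is the sum of the ratios of the other holes it borders. Those holes and their perimeters lie within the zone. Both $\rho$ and the form of the load are thus fixed until some fiber of the zone breaks.

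The number $\rho$ is a sum of at most $z$ fractions $h/p$ with $h\le m$ and $p\le zm$. It belongs to a deterministic set of at most $(1+zm^2)^z$ values, all at most $zm$.

Suppose a fiber of the zone breaks between times $j$ and $k$. The first one to do so satisfied (\ref{stable}) at time $j$. For one of the allowed values of $\rho$, its threshold therefore lies in
\begin{equation}
[x_j+\rho\sigma_j,\ X_k+\rho\sigma_c]\quad\text{or}\quad[(1+\rho)\sigma_j,\ (1+\rho)\sigma_c].
\end{equation}
The baseline in the zone changes only if a threshold lies in $[X_j,X_k]$, which is covered by $\rho=0$.

Each of these intervals has logarithmic length at most $\omega=\ell_k-\ell_j+y_j$. Each lies in the range of (\ref{density}), because $\rho\sigma_c\le C\epsilon^{1/2}x_E$. For fixed values of $x_j,\sigma_j,X_k,\sigma_c$, and given the labels, the zone contains such a threshold with probability at most $Cm^{2z+1}\omega$. It then changes each count by at most $Cm$. We sum over zones using (\ref{geo2}) with $b=2z+1$. The uniform convergence noted in Section \ref{cages} allows us to insert the actual values of the four loads.
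\end{proof}

\subsection{Critical Strength and Critical Damage}

We may write
\begin{equation}
W=\lambda P(\sigma_c)\,z\int_0^{\sigma_c/z}\phi(x+s)\,ds,\qquad \phi(x)=\frac{\nu(x)S(x)^z}{x}.
\end{equation}
The integration range has logarithmic length $O(\epsilon)$. Also, $\lambda P(\sigma_c)=1+O(a)$ and $\sigma_c/\sigma_E=1+O(a)$. The bounds on $\nu$, $\nu'$ and $\nu''$ then give, for $|\ell|\le\delta/2$,
\begin{equation}
\frac WS=\psi+O(a\epsilon^z),\qquad\left(\frac WS\right)'=\psi'+O(a\epsilon^z),\qquad\text{where}\quad\psi=\frac{\sigma_E\,\nu S^{z-1}}{x}.
\label{psi}
\end{equation}
The functions $\psi$, $\psi'$ and $\psi''$ are all $O(\epsilon^z)$, with $\psi(0)=\epsilon^z$ and $\psi'(0)=(\gamma-z)\epsilon^z$.

Dividing (\ref{countp}) by (\ref{countn}) gives
\begin{equation}
\frac{p_k}{n_k}=S\left[1-\frac{(1+S)W-\xi^p_k+S\xi^n_k}{S\,(1-V+W+\xi^n_k)}+O(\epsilon^{z-1}y_k)+o(1)\right].
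\end{equation}
Put $F=g-\psi$. Taking logarithms, we find
\begin{equation}
\ln\frac{X_kp_k}{\sigma_En_k}=F(\ell_k)+E(\ell_k,\xi^p_k,\xi^n_k)+O(\epsilon^{z-1}y_k)+o(1).
\label{master}
\end{equation}
By (\ref{psi}) and $\xi=O(\epsilon^{z+2})$, the remainder function $E$ obeys
\begin{equation}
|E|+|\partial_\ell E|\le Ca\epsilon^z,\qquad|\partial_\xi E|\le C/\epsilon .
\label{remainder}
\end{equation}

Since $\epsilon^z$ is small compared with $\gamma$, we have $F''\le-\gamma/4$ for $|\ell|\le\delta/2$. Moreover, $F'(0)=(z-\gamma)\epsilon^z$ and $F''(\ell)=-\gamma+O(\gamma|\ell|+\epsilon^z)$. Hence $F$ has its maximum at
\begin{equation}
\ell^*=\left(\frac z\gamma-1\right)\epsilon^z+O\!\left(\frac{\epsilon^{2z}}{\gamma^2}\right),\qquad F(\ell^*)=-\epsilon^z+O\!\left(\frac{\epsilon^{2z}}{\gamma}\right).
\label{lstar}
\end{equation}

Apply Lemma \ref{record} with $x=x_Ee^{\ell^*}$. Ordinary fibers have positive density, and $S$ is strictly decreasing near this $x$. The resulting time $j$ therefore has $\ell_j=\ell^*+o(1)$. It is admissible by (\ref{lower}).

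Now let $k=k_c$ and $\Delta=|\ell_k-\ell^*|$. Because $x_j=X_j$ and $\sigma_k=\sigma_c$, the left side of (\ref{master}) equals $\ln(\sigma_c/\sigma_E)-y_j$ at time $j$, and $\ln(\sigma_c/\sigma_E)+y_k$ at time $k$. Subtract the two equations and use (\ref{remainder}) and Lemma \ref{slow}, with $j$ and $k$ in whichever order they occur. This gives
\begin{equation}
y_j+y_k\le-\frac\gamma8\Delta^2+Ca\epsilon^z\Delta+C\epsilon^{z-1}(y_j+y_k)+C\epsilon^{4z-1}.
\end{equation}
The lag term on the right can be absorbed on the left. Solving the quadratic inequality, and using $\epsilon\le a\le c\gamma\le c\Lambda$, we obtain
\begin{equation}
\Delta\le C\frac{a\epsilon^z}{\gamma},\qquad y_k\le C\epsilon^{2z}.
\label{close}
\end{equation}
Equations (\ref{master})--(\ref{lstar}) and (\ref{close}) yield $\ln(\sigma_c/\sigma_E)=-\epsilon^z+O(a\epsilon^z)$, which is (\ref{law1}).

It remains to evaluate (\ref{countd}) at $k_c$. By (\ref{lstar}) and (\ref{close}), $\ell_k=(z/\gamma-1)\epsilon^z+O(a\epsilon^z/\gamma)$, and in particular $\ell_k=O(\epsilon^2)$. It follows that
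\begin{align}
S&=\epsilon-\left(\frac z\gamma-1\right)\epsilon^{z+1}+O\!\left(\frac{a\epsilon^{z+1}}{\gamma}\right), & V&=\epsilon^z\left[1+O(\epsilon^2)\right],\\
S(\sigma_c)&=a\left[1+O(\epsilon^z)\right], & W&=\epsilon^{z+1}\left[1+O(a)\right].
\end{align}
The estimate of $S(\sigma_c)$ uses (\ref{law1}) and $\nu\le1$ near $\sigma_E$. Substitution gives
\begin{equation}
d_c-d_E=\left(\frac z\gamma-1\right)\epsilon^{z+1}-(a-\epsilon)\epsilon^z+\epsilon^{z+1}+O\!\left(\frac{a\epsilon^{z+1}}{\gamma}\right).
\label{three}
\end{equation}
This is (\ref{law2}), and the proof of Theorem \ref{main} is complete.

\section{When Does Shielding Raise the Critical Damage?}
\label{when}

The three terms in (\ref{three}) have distinct origins. The first is the displacement of the load maximum. The second counts the shielded weak fibers, whose survival \textit{reduces} the damage. The third counts the walls broken by the extra load from a failed center. Up to the error in (\ref{law2}), LLS has the higher critical damage precisely when
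\begin{equation}
\frac a\epsilon<1+\frac z\gamma .
\end{equation}

As a first example, give a fraction $1-\alpha$ of the fibers thresholds that are uniform on $[0,\alpha^2]$. Give the rest the distribution $t^\mu$ on $[0,1]$, with $\mu>0$ fixed. For small $\alpha$, this distribution is regular with a constant $\Lambda$ depending only on $\mu$, and
\begin{equation}
\nu=\frac{\mu}{(1+\mu)e^{-\mu\ell}-1},\quad \epsilon=\frac{\alpha\mu}{1+\mu},\quad\gamma=1+\mu,\quad a=\alpha\left[1+O(\alpha^\mu)\right].
\label{powernu}
\end{equation}
Theorem \ref{main} gives, with constants depending on $\mu$,
\begin{equation}
d_c-d_E=\epsilon^{z+1}\left[\frac z{1+\mu}-\frac1\mu+O(\alpha^\mu+\alpha)\right].
\end{equation}
For all sufficiently small $\alpha$, the critical damage is therefore raised if $\mu>1/(z-1)$ and lowered if $\mu<1/(z-1)$. On the square lattice the sign changes at $\mu=1/3$. For uniform thresholds diluted in this way, the gain there is $(\alpha/2)^5[1+O(\alpha)]$.

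The two families simulated in Ref.~\cite{kbph19} both contain counterexamples to its conjecture. For the Weibull distribution $P(t)=1-\exp(-t^\mu)$ we have
\begin{equation}
\nu=e^{\mu\ell},\qquad\epsilon=e^{-1/\mu},\qquad\gamma=\mu,\qquad a=e^{-1/(e\mu)}.
\end{equation}
It is regular with $\Lambda=2$ for small $\mu$. As $\mu\to0$, both $a/\gamma$ and $\epsilon/(a\gamma)$ tend to zero, so
\begin{equation}
d_c-d_E\sim-\exp\left(-\frac{z+1/e}{\mu}\right).
\end{equation}

For the power law $P(t)=t^\mu$, the functions $\nu$ and $\gamma$ are those in (\ref{powernu}), and $\epsilon=\mu/(1+\mu)$. As $\mu\to0$, $\nu$ converges with its derivatives to $1/(1-\ell)$, so we may take $\Lambda=4$. Here $a=\mu[1+\ln(1/\mu)]+O(\mu^2\ln^2\mu)$, and
\begin{equation}
d_c-d_E=\mu^{z+1}\left[z-\ln\frac1\mu+O(\mu\ln^2\mu)\right].
\end{equation}
In both families $d_E\to1$, yet $d_c<d_E$ for every sufficiently small $\mu$. No condition on the lateness of failure alone can guarantee a gain.

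The shifts in these examples are small. If the ELS load curve may have two peaks, the gain can be almost the whole bundle.

\begin{theorem}\label{large}
For every sufficiently small $\eta>0$ there is a continuous threshold distribution with
\begin{equation}
d_E=\eta,\qquad d_c\ge1-C\eta,\qquad\sigma_c\ge(1-3\eta)\sigma_E .
\end{equation}
\end{theorem}

\begin{proof}
Put $T=(1-2\eta)/\eta$. Mix the uniform distributions on $[0,1/2]$, $[1,1+\eta]$ and $[T,(1+\eta)T]$ with weights $\eta$, $1-2\eta$ and $\eta$. The function $xS(x)$ has its global maximum $1-\eta$ at $x=1$, and a lower peak $1-2\eta$ at $x=T$. Hence $d_E=\eta$ and $\sigma_E=1-\eta$.

Take $x_0=2$, so that $\epsilon_0=\eta$. Lemma \ref{record} with $x=T$ gives $\sigma_c\ge T(\eta-C\eta^z)\ge1-3\eta$.

At time $k_c$, every perimeter fiber of every hole carries at least $(1-3\eta)(1+1/z)>1+\eta$. No hole therefore has a soft perimeter fiber. Some fiber of $G$ has threshold below $1/2$ and is broken, so all of $G$ is broken. By (\ref{geo1}), $d_c\ge1-C\eta$.
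\end{proof}

\section{Discussion}
\label{discussion}

We have proved that local stress enhancement can raise the critical damage of an arbitrarily large bundle, as Ref.~\cite{kbph19} proposed from simulations. Equations (\ref{law1}) and (\ref{law2}) give the leading gain and its cost for late failure. Both carry the factor $\epsilon^z$, the probability of a complete cage, which quantifies how the effect weakens with increasing connectivity.

The calculation also refines the proposed mechanism. At a given perimeter load, shielded weak fibers lower the damage. The gain arises because failed centers break additional walls, and because this loss diminishes as cages become rarer, which moves the load maximum. When enough weak fibers survive, the balance reverses.

Theorem \ref{main} is asymptotic, and we have not computed its constant $c$. It does not cover the undiluted uniform distribution, where $\epsilon=1/2$. The $5\%$ gain reported for that case remains a numerical result, although Theorem \ref{positive} does apply to it. We confine $\sigma_c$ and $d_c$ to the stated intervals without proving that they converge as $N\to\infty$. All the proofs use the quasistatic rule that fibers break one at a time, and they say nothing about breaking all overloaded fibers simultaneously.

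Whether an infinite LLS bundle can ever be stronger than its ELS counterpart remains open. Equation (\ref{law1}) rules this out for regular distributions with $a/\gamma$ small.

\end{document}
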